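\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\LDS}{{\sc ld2s}\xspace}
\newcommand{\SmES}{{\sc s$m$es}\xspace}
\newcommand{\DkS}{{\sc d$k$s}\xspace}
\newcommand{\Test}{\textsc{Test}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Everywhere-Sparse Spanners within a Factor of $\Delta^{1/6+\eps}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lowest Degree 2-Spanner problem (LD2S) asks for a 2-spanner of a given graph whose maximum degree is as small as possible. Its best approximation ratio has been $\tO(\Delta^{3-2\sqrt2+\eps})\approx\tO(\Delta^{0.172})$, where $\Delta$ is the maximum degree of the input [Chlamt\'a\v{c}, Dinitz and Krauthgamer, FOCS 2012]. That exponent comes from Smallest $m$-Edge Subgraph (SmES), for which it is conjectured to be optimal. We show that it is not optimal for LD2S, by giving a polynomial-time $O(\Delta^{1/6+\eps})$-approximation. The ratio does not depend on the number of vertices.

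The algorithm uses neither LP hierarchies nor faithful rounding. LP duality reduces LD2S to vertex-weighted SmES, and only to instances whose budget is at least the square root of the total weight. We solve these by a caterpillar algorithm that operates on fractional sets.

We also prove conditional polynomial lower bounds, addressing a question from the same paper. The Planted Dense Subgraph hypothesis rules out ratio $\Delta^{1/8-\eps}$. A covering version of the Dense versus Random hypothesis, which we introduce, rules out ratio $\Delta^{1/6-\eps}$.
\end{abstract}

\section{Introduction}

The approximability of $2$-spanners depends sharply on how sparsity is measured. If one counts edges, the answer is logarithmic~\cite{KP94,Kor01}. If one measures the maximum degree, which gives the {\sc Lowest Degree $2$-Spanner} problem (\LDS), the known bounds are far apart. Kortsarz and Peleg~\cite{KP98} proved $\Omega(\log n)$ hardness and gave an $\tO(\Delta^{1/4})$-approximation for $n$-vertex graphs of maximum degree $\Delta$. Chlamt\'a\v{c}, Dinitz and Krauthgamer~\cite{CDK12} improved the ratio to $\tO(\Delta^{3-2\sqrt2+\eps})$, where $3-2\sqrt2=0.1715\ldots$ and $\tO$ hides powers of $\log n$. To our knowledge, neither this upper bound nor the lower bound has been improved since. We reduce the exponent to $1/6$ and remove the dependence on $n$. Throughout, let
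\[
  \psi(\gamma)=\frac{\gamma(1-\gamma)}{1+\gamma}.
\]

\begin{theorem}\label{thm:main}
For every integer $q\ge1$, a Las Vegas algorithm with expected running time $n^{O(1)}\Delta^{O(q)}$ approximates \LDS within factor $O(\Delta^{1/6+1/q}\log^2\Delta)$. More precisely, if the optimum is $\Delta^\kappa$, then the factor is $O(\Delta^{\psi(\kappa)+1/q}\log^2\Delta)$, and $\psi(\kappa)\le1/6$ always holds.
\end{theorem}

The hidden constants are absolute. Thus we get ratio $O(\Delta^{1/6+\eps})$ in polynomial time for each fixed $\eps>0$, and ratio $O(\Delta^{1/6}\log^2\Delta)$ in time $n^{O(1)}\Delta^{O(\log\Delta)}$.

\paragraph{Dense subgraphs.}
Joining a vertex $w$ to a set $T$ of its neighbors spans all edges inside $T$. The problem faced by $w$ is therefore essentially {\sc Smallest $m$-Edge Subgraph} (\SmES): find few vertices that induce $m$ edges. On $N$-vertex instances with optimum $N^\gamma$, the log-density framework~\cite{BCCFV10,CDK12} leads to ratio $N^{\psi(\gamma)}$. The function $\psi$ peaks at $\gamma=\sqrt2-1$, where it equals $3-2\sqrt2$, and decreases afterwards. Our starting point is that this peak lies below $1/2$, whereas every $2$-spanner has maximum degree at least $\sqrt\Delta$, a fact already used in~\cite{KP98}. One may therefore hope for the exponent $\psi(1/2)=1/6$.

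\paragraph{Lower bounds.}
It was asked in~\cite[Section~8]{CDK12} whether hardness of finding dense subgraphs can be transferred to \LDS. We do so starting from an average-case assumption.

\begin{theorem}\label{thm:hard}
Fix $\eps>0$, and consider randomized polynomial-time algorithms that output a $2$-spanner.
\begin{enumerate}
\item[(a)] Under the Planted Dense Subgraph hypothesis (Hypothesis~\ref{hyp:pds}), no such algorithm approximates \LDS within $O(\Delta^{1/8-\eps})$.
\item[(b)] Under the Coverable versus Random hypothesis (Hypothesis~\ref{hyp:cover}), no such algorithm approximates \LDS within $O(\Delta^{1/6-\eps})$.
\end{enumerate}
\end{theorem}

The first hypothesis is standard. The second is new, and we do not know how to derive it from a standard one. Part~(b) is best read as naming a problem on random graphs that any further improvement of the exponent would solve.

\paragraph{Basic terminology.}
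The input is an undirected graph $G=(V,E)$ with $\Delta\ge2$. A subgraph $H$ \emph{spans} an edge if it joins its endpoints by a path of at most two edges, and is a \emph{$2$-spanner} if it spans all of $E$. The least maximum degree of a $2$-spanner is denoted $\OPT$. We write $\Gamma_H(v)$ for the set of neighbors of $v$ in $H$, with $\Gamma=\Gamma_G$. We write $E(T)$ for the set of edges of $G$ inside $T$, and $e_F(T)$ for the number of edges of a graph $F$ inside $T$. For a vector $c$, let $c(T)=\sum_{v\in T}c_v$. The indicator vector of $T$ is $\one_T$, and $\log$ has base $2$. We use the Chernoff bound in the following form: if $X$ is a sum of independent $[0,1]$-valued random variables, then
\begin{equation}\label{eq:chernoff}
  \Pr[X\ge R]\le2^{-R}\qquad\text{for all }R\ge6\,\mathbb E[X].
\end{equation}

\subsection{Duality in place of faithful rounding}

The bound $\OPT\ge\sqrt\Delta$ does not immediately improve the analysis of~\cite{CDK12}. That algorithm splits an LP solution into local \SmES solutions and rounds each one \emph{faithfully}, choosing vertices and edges with probabilities controlled by their LP values. A local solution can be much smaller than $\OPT$, or very unbalanced, so the worst parameters for \SmES are not excluded. Nor may a vertex freely spend its unused budget, since every edge it buys also raises the degree of a neighbor.

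What we can afford is an extra $\OPT/\Delta$ fraction of \emph{every} edge. This slack is easy to use in the dual of a configuration LP, where it lets us rescale the vertex prices in a neighborhood so that they total at most $2\Delta$, against a budget of $2\,\OPT$. Duality also removes the need for faithfulness, since an ordinary approximation algorithm for vertex-weighted \SmES suffices as a separation oracle.

\subsection{Related work}

Building $2$-spanners from dense stars goes back to Kortsarz and Peleg~\cite{KP94}. The link between \LDS and \SmES, and the expression $\psi$, are from~\cite{CDK12}. Backbone and hair steps were introduced by Bhaskara, Charikar, Chlamt\'a\v{c}, Feige and Vijayaraghavan~\cite{BCCFV10} for {\sc Densest $k$-Subgraph} (\DkS), and adapted to \SmES in~\cite{CDK12}. Our version handles vertex weights and has a short analysis, but does not improve the exponent for \SmES itself. Running the ellipsoid method with an approximate dual oracle is a well-known technique~\cite{CV02,JMS03}. Dinitz and Krauthgamer~\cite{DK11} used the Local Lemma to replace $\log n$ by $\log\Delta$ for fault-tolerant $2$-spanners, and we use it for the same purpose.

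For stretch at least $3$, polynomial hardness of minimizing the degree was shown by Chlamt\'a\v{c} and Dinitz~\cite{CD16}. Evidence that the log-density threshold is a computational barrier includes lower bounds for Sherali-Adams~\cite{CM18}, sum-of-squares~\cite{JPRX23} and low-degree tests~\cite{DMW23}. In Theorem~\ref{thm:hard}(a) we hide an unknown planted subgraph among others that we plant ourselves. Kothari, Vempala, Wein and Xu~\cite{KVWX23} used this idea to reduce planted clique to planted partial coloring.

\subsection{Outline}

Section~\ref{sec:overview} states the two components of the algorithm and deduces Theorem~\ref{thm:main} from them. Sections~\ref{sec:lp} and~\ref{sec:reduction} give the LP and the reduction to weighted \SmES. The algorithm for weighted \SmES is described in Section~\ref{sec:alg} and analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}, using two probabilistic estimates from Appendix~\ref{app:random}. Open problems appear in Section~\ref{sec:discussion}.

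\section{Overview of our approach}\label{sec:overview}

\subsection{Overview of the reduction}

The two components meet at the following bicriteria guarantee.

\begin{definition}\label{def:wsmes}
Let $2\le k\le N$ be integers. An instance of \emph{weighted \SmES with parameters $(N,k)$} consists of a graph $F$ on a vertex set $U$, rational costs $c_v\ge1$ with $c(U)\le N$, and an integer $m\ge1$. It is \emph{feasible} if some $S\subseteq U$ has $c(S)\le k$ and $e_F(S)\ge m$. A \emph{factor $g$ algorithm} returns, on each feasible instance, a nonempty $T\subseteq U$ with
\[
  c(T)\le gk\qquad\text{and}\qquad\frac{e_F(T)}{c(T)}\ge\frac{m}{gk}.
\]
On other instances it may report failure.
\end{definition}

\begin{theorem}\label{thm:reduction}
Let $\lambda\le\Delta$ and $g$ be positive integers, and let $\mathcal A$ be a deterministic factor $g$ algorithm for parameters $(2\Delta,2\lambda)$. In expected polynomial time, with polynomially many calls to $\mathcal A$, one can either find a $2$-spanner of maximum degree $O(g\lambda\log^2\Delta)$ or correctly conclude that $\lambda<\OPT$.
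\end{theorem}

\begin{theorem}\label{thm:smes}
Let $q\ge1$ be an integer and $\gamma=\log_Nk$. Weighted \SmES with parameters $(N,k)$ has a deterministic factor $64N^{\psi(\gamma)+1/q}$ algorithm. Its running time is $N^{O(q)}$ times a fixed polynomial in the input length.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In an optimal spanner, at most $\OPT+\OPT(\OPT-1)$ other vertices are within distance $2$ of a given vertex. Hence $\OPT^2\ge\Delta$, that is, $1/2\le\kappa\le1$. Since $\psi'(\gamma)=(1-2\gamma-\gamma^2)/(1+\gamma)^2$ is negative on $[1/2,1]$, we have $\psi(\kappa)\le\psi(1/2)=1/6$.

Combine Theorems~\ref{thm:reduction} and~\ref{thm:smes} for each $\lambda\in\{1,\ldots,\Delta\}$, and keep the best spanner found. For $\lambda=\OPT$ we have $\kappa\le\gamma=\log(2\lambda)/\log(2\Delta)\le1$, so we may take $g=O(\Delta^{\psi(\kappa)+1/q})$.
\end{proof}

\subsection{Overview of the algorithm for weighted \SmES}

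For intuition, take unit costs and let $f=N^{\psi(\gamma)}$ and $K=fk$. Suppose the hidden set $S$ has $k$ vertices and induces degrees $\varphi$ slightly larger than $f$. It is then enough to find about $K$ vertices that induce a moderately large average degree. If simple attempts to find them fail, the graph behaves like a random graph of degree $N/K$ in the following two respects.

Let $X$ be a set of vertices. If $|X|\le K$, replacing $X$ by its neighborhood (a \emph{backbone step}) multiplies $|X|$ by at most about $N/K$, and $|X\cap S|$ by at least about $\varphi$. If $|X|>K$, intersecting $X$ with the neighborhood of a well-chosen vertex (a \emph{hair step}) multiplies $|X|$ by at most about $1/K$, and $|X\cap S|$ by at least about $\varphi/k$. The value of $f$ is such that both steps multiply
\[
  |X\cap S|\,/\,|X|^\gamma
\]
by at least about $\varphi/f$. This potential is less than $N$, so if $\varphi/f\approx N^{1/q}$ then one of the simple attempts succeeds within $q$ steps. The size of $X$ dictates the next step, so no caterpillar needs to be fixed in advance. To handle general costs and densities, we replace $X$ by a vector in $[0,1]^U$.

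\section{LP relaxation for \LDS}\label{sec:lp}

A \emph{star} is a pair $\sigma=(w,T)$ with $\emptyset\ne T\subseteq\Gamma(w)$, identified with the edges from $w$ to $T$. Its \emph{size} is $|T|$, and $\deg_\sigma(v)$ is the number of its edges at $v$. Let $\spn(\sigma)$ consist of the edges of $\sigma$ together with $E(T)$. For a family $\mathcal S$ of stars that includes all stars of size $1$, let $\mathbf{LP}(\mathcal S)$ be the program
\begin{align*}
  \text{minimize }D\quad\text{subject to}\quad
  &\textstyle\sum_{\sigma\in\mathcal S:\,e\in\spn(\sigma)}y_\sigma\ge1&&\forall e\in E,\\
  &\textstyle\sum_{\sigma\in\mathcal S}\deg_\sigma(v)\,y_\sigma\le D&&\forall v\in V,\\
  &y\ge0.
\end{align*}
Its dual has a weight $a_e\ge0$ for each edge and a price $p_v\ge0$ for each vertex. Writing $\pi(w,T)=\sum_{u\in T}(p_w+p_u)$, the dual maximizes $a(E)$ subject to $p(V)\le1$ and
\begin{equation}\label{eq:dual}
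  a(\spn(w,T))\le\pi(w,T)\qquad\forall(w,T)\in\mathcal S.
\end{equation}
When no star is too large, the LP is easy to round.

\begin{lemma}\label{lem:round}
Given a solution of $\mathbf{LP}(\mathcal S)$ of value at most $\tau$, where all stars in $\mathcal S$ have size at most $\tau$, one can find a $2$-spanner of maximum degree $O(\tau\log\Delta)$ in expected time polynomial in the input length.
\end{lemma}
\begin{proof}
Let $\ell=\lceil1+3\ln(\Delta+1)\rceil$, and pick each star $\sigma$ independently with probability $\min\{1,\ell y_\sigma\}$. For each edge, consider the bad event that it lies in $\spn(\sigma)$ for no picked $\sigma$. This has probability at most $\exp(-\ell)$. For each vertex $v$, consider the bad event $\sum_{\sigma\text{ picked}}\deg_\sigma(v)/\tau\ge6\ell$. The summands lie in $[0,1]$ and the sum has mean at most $\ell$, so by~\eqref{eq:chernoff} this event also has probability at most $\exp(-\ell)$.

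Assign each event to its vertex, or to an endpoint of its edge. A vertex receives at most $\Delta+1$ events, and these depend only on stars centered at that vertex or at its neighbors. So events that share a random variable are assigned to vertices at distance at most $2$. Each event therefore shares variables with at most $(\Delta+1)^3$ events, counting itself.

Moser and Tardos~\cite{MT10} show that if each bad event has probability at most $P$ and shares variables with at most $d$ others, where $\exp(1)P(d+1)\le1$, then an outcome avoiding all bad events can be found in expected polynomial time. Our choice of $\ell$ meets this condition. The union of the picked stars is then a $2$-spanner of maximum degree less than $6\ell\tau$.
\end{proof}

\section{Reduction of \LDS to weighted \SmES}\label{sec:reduction}

In this section we prove Theorem~\ref{thm:reduction}. Set
\[
  h=\lceil1+2\ln\Delta\rceil\qquad\text{and}\qquad\tau=32gh\lambda.
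\]
The main step is to turn $\mathcal A$ into a separation oracle.

\begin{lemma}\label{lem:separate}
Suppose $\lambda\ge\OPT$. Given rational $a,p\ge0$ with $a(E)=\tau$ and $p(V)\le1$, polynomially many calls to $\mathcal A$ suffice to find a star $(w,T)$ of size at most $\tau$ with $a(\spn(w,T))>\pi(w,T)$.
\end{lemma}
\begin{proof}
First check the stars of size $1$. If none qualifies, then
\begin{equation}\label{eq:single}
  a_{\{u,v\}}\le p_u+p_v\qquad\forall\{u,v\}\in E.
\end{equation}

\emph{Choosing a center.} Let $H$ be an optimal spanner and $S_w=\Gamma_H(w)$. By~\eqref{eq:single}, the edges of $H$ have total weight at most $\lambda p(V)\le\tau/2$. Every other edge of $G$ lies inside some $S_w$, so $\sum_wa(E(S_w))\ge\tau/2$. Define
\[
  C_w=\pi(w,\Gamma(w))\qquad\text{and}\qquad b_w=\pi(w,S_w)+\frac\lambda\Delta\,C_w.
\]
We have $\sum_w\pi(w,S_w)=2\sum_vp_v\deg_H(v)\le2\lambda$, and likewise $\sum_wC_w\le2\Delta$. Thus $\sum_wb_w\le4\lambda$, and there is a vertex $w$ with
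\[
  W:=a(E(S_w))>0\qquad\text{and}\qquad W\ge\frac{\tau b_w}{8\lambda}.
\]
Since $W>0$, inequality~\eqref{eq:single} gives $C_w>0$.

\emph{Choosing the costs.} As $C_w/\Delta\le b_w\le2C_w$, some $j\in\{1,\ldots,2\Delta\}$ makes $b=jC_w/\Delta$ satisfy $b_w\le b\le2b_w$. For $u\in\Gamma(w)$ put
\[
  c_u=1+\frac\lambda b\,(p_w+p_u).
\]
The two terms in the definition of $b_w$ give, respectively,
\[
  c(S_w)\le\lambda+\frac{\lambda\,\pi(w,S_w)}b\le2\lambda
  \qquad\text{and}\qquad
  c(\Gamma(w))\le\Delta+\frac{\lambda C_w}b\le2\Delta.
\]

\emph{Choosing the graph.} Let $t_1\ge t_2\ge\cdots$ be the weights of the at most $\Delta^2$ edges in $E(S_w)$. Since $\sum_{i\le\Delta^2}1/i\le h$, there is an index $m$ with $mt_m\ge W/h$. Put $t=t_m$, and let $F$ be the graph on $\Gamma(w)$ formed by the edges of $G$ of weight at least $t$. The set $S_w$ shows that $(F,c,m)$ is a feasible instance with parameters $(2\Delta,2\lambda)$.

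On this instance $\mathcal A$ returns a nonempty $T$ with $|T|\le c(T)\le2g\lambda\le\tau$. Using $c(T)>\lambda\pi(w,T)/b$, we obtain
\[
  a(E(T))\ge t\,e_F(T)\ge\frac{tm}{2g\lambda}\,c(T)
  >\frac1{2g\lambda}\cdot\frac{\tau b_w}{8\lambda h}\cdot\frac{\lambda\,\pi(w,T)}{2b_w}
  =\pi(w,T).
\]
The instance is determined by $(w,j,t,m)$, which has at most $n\cdot2\Delta\cdot|E|\cdot\Delta^2$ possible values. We try all those that give $c(\Gamma(w))\le2\Delta$, and check each set returned.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Consider the system formed by $a,p\ge0$, $a(E)=\tau$, $p(V)\le1$, and the inequalities~\eqref{eq:dual} for all stars of size at most $\tau$. Run the ellipsoid method on it, checking the first three conditions directly and using Lemma~\ref{lem:separate} for the others. After polynomially many queries, either the oracle has failed to return a violated constraint, or the constraints it returned form an infeasible system~\cite[Chapter~6]{GLS88}.

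In the first case $\lambda<\OPT$. In the second, let $\mathcal S$ consist of the returned stars and all stars of size $1$. The dual of $\mathbf{LP}(\mathcal S)$ has no solution of value $\tau$. Since $a$ can be scaled down, it has none of larger value either. Hence $\mathbf{LP}(\mathcal S)$, which has polynomial size, has optimum less than $\tau$. Solve it and apply Lemma~\ref{lem:round}.
\end{proof}

\section{Structure of the algorithm for weighted \SmES}\label{sec:alg}

\subsection{Parametrization}

Let $f=N^{\psi(\gamma)}$ and $\theta=N^{1/q}$, where $\gamma=\log_Nk\in(0,1]$. Then $fk=N^{2\gamma/(1+\gamma)}$ lies between $k$ and $N$, and $(fk)^\gamma=k/f$. Choose integers $K$ and $\varphi$, and define a target density $L$, so that
\[
  fk\le K\le\min\{2fk,N\},\qquad 4\theta f\le\varphi\le8\theta f,\qquad L=\frac m{2k\varphi}.
\]
In particular $\varphi\ge4$, and
\begin{equation}\label{eq:params}
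  K^\gamma\ge k/f,\qquad(N/K)^\gamma\le f.
\end{equation}
Call a nonempty set $T$ \emph{good} if $c(T)\le4K$ and $e_F(T)\ge Lc(T)/4$. A good set has $c(T)\le8fk$ and $e_F(T)/c(T)\ge m/(64\theta fk)$, so finding one proves Theorem~\ref{thm:smes}. Vertices of cost greater than $k$ do not affect feasibility, and we assume they have been deleted.

\subsection{A simplified goal}

Let $A$ be the adjacency matrix of $F$. A \emph{fractional set} is a vector $x\in[0,1]^U$, and its cost is $|x|=\sum_vc_vx_v$.

\begin{definition}
A \emph{witness} is a pair $(z,y)$ of fractional sets with $|z|\le K$ and $z\tr Ay>L(|z|+|y|)$. A fractional set $x$ with $|x|\le K$ is \emph{sparse} if there is no witness $(z,y)$ with $z\le x$ coordinatewise.
\end{definition}

Only one side of a witness has bounded cost, but this is enough.

\begin{lemma}\label{lem:witness}
A witness can be converted into a good set in polynomial time.
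\end{lemma}
\begin{proof}
If $|y|>K$, multiply $y$ by $K/|y|$, after which $z\tr Ay>LK$. Whether or not we rescale, we now have $|z|,|y|\le K$ and
\[
  Q(z,y):=z\tr Ay-\tfrac L2(|z|+|y|)>0.
\]
For fixed $y$, maximizing $Q$ over fractional sets $z$ of cost at most $K$ is a fractional knapsack problem. It has an optimum with at most one fractional coordinate. Round that coordinate in a direction that does not decrease $Q$. This gives a set $X$ with $c(X)\le K+k\le2K$ and $Q(\one_X,y)>0$. Treating $y$ in the same way gives a set $Y$ with $c(Y)\le2K$ and $Q(\one_X,\one_Y)>0$. Then $T=X\cup Y$ is nonempty, has cost at most $4K$, and satisfies $2e_F(T)\ge\one_X\tr A\one_Y>Lc(T)/2$.
\end{proof}

For a fractional set $x$, define its set of \emph{heavy neighbors} by
\[
  Z(x)=\{u:(Ax)_u>2Lc_u\}.
\]

\begin{lemma}\label{lem:test}
There is a polynomial-time procedure $\Test(x)$ which, given a fractional set with $|x|\le K$, either finds a good set or certifies that $x$ is sparse, $c(Z(x))\le K$, and $\one_{Z(x)}$ is sparse.
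\end{lemma}
\begin{proof}
The function $z\tr Ay-L(|z|+|y|)$ is affine in each coordinate. Its maximum over $0\le z\le x$ and $0\le y\le\one_U$ is therefore the maximum, over $X,Y\subseteq U$, of
\[
  \sum_{u\in X,\,v\in Y}x_uA_{uv}-L\sum_{u\in X}c_ux_u-Lc(Y).
\]
This is a supermodular function on two disjoint copies of $U$, so it can be maximized in polynomial time~\cite[Chapter~10]{GLS88}. If the maximum is positive, apply Lemma~\ref{lem:witness}. Otherwise $x$ is sparse. In that case $Z=Z(x)$ satisfies $2Lc(Z)\le x\tr A\one_Z\le L(K+c(Z))$, so $c(Z)\le K$, and we repeat the maximization with $\one_Z$ in place of $x$.
\end{proof}

\subsection{Algorithm description}

The algorithm is given in Figure~\ref{fig:alg}. From Step~3 on, $F$, $U$ and $A$ refer to the graph left after Step~2. This is an induced subgraph, so its good sets are good in the original graph.

\begin{figure}[htb]
\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
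\textbf{Weighted-S$m$ES}$(F,c,m)$

Halt and output a good set as soon as some call to $\Test$ finds one.
\begin{enumerate}
\item If some edge $\{u,v\}$ has $Lc_uc_v<1$, output $\{u,v\}$ and halt.
\item Let $z_0=(K/N)\one_U$. Run $\Test(z_0)$, then delete the vertices of $Z(z_0)$.
\item Let $\mathcal X_0=\{\one_{\{v\}}/c_v:v\in U\}$. For $i=0,\ldots,q-1$, form $\mathcal X_{i+1}$ by processing each $x\in\mathcal X_i$ as follows.
\begin{itemize}
\item \emph{Backbone step}, if $|x|\le K$. Run $\Test(x)$, and add the vector $x'$ given by
\[ x'_u=\min\Big\{1,\frac{(Ax)_u}{Lc_u}\Big\}. \]
\item \emph{Hair step}, if $|x|>K$. Run $\Test(Kx/|x|)$, and for each $u\in U$ add the vector $x^u$ given by
\[ x^u_v=\frac{A_{uv}\,x_v}{Lc_uc_v}. \]
\end{itemize}
\item Report failure.
\end{enumerate}
\end{minipage}}\end{center}
\caption{Algorithm \textbf{Weighted-S$m$ES}}\label{fig:alg}
\end{figure}

An edge output in Step~1 is good. Indeed, its cost is at most $2k$, and since costs are at least $1$, both endpoints cost less than $1/L$. If the algorithm passes Step~1, then $A_{uv}\le Lc_uc_v$ for all $u,v$, so all vectors created in Step~3 are fractional sets. As $|U|\le N$, there are $N^{O(q)}$ of them. Each step multiplies their common denominator by a fixed integer of polynomial length. The running time is therefore as claimed in Theorem~\ref{thm:smes}.

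\section{Performance guarantee of the algorithm}\label{sec:analysis}

Throughout this section we assume, toward a contradiction, that the algorithm reports failure on a feasible instance. Every call to $\Test$ then provides the certificate of Lemma~\ref{lem:test}. We first record the effect of Step~2.

\begin{lemma}\label{lem:core}
After Step~2, every vertex $v$ has degree at most $2Lc_vN/K$. Moreover, there is a nonempty $S\subseteq U$ with $c(S)\le k$ in which every vertex $v$ has at least $\varphi Lc_v$ neighbors in $S$.
\end{lemma}
\begin{proof}
The degree bound is the definition of $Z=Z(z_0)$. Let $S^*$ have cost at most $k$ and induce at least $m$ edges before the deletion. Since $\one_Z$ is sparse, the number of these edges that touch $Z$ is at most
\[
  \one_{Z\cap S^*}\tr A\one_{S^*}\le2Lk=m/\varphi\le m/2.
\]
Starting from $S^*\setminus Z$, repeatedly remove a vertex $v$ with fewer than $\varphi Lc_v$ remaining neighbors. Fewer than $\varphi Lk=m/2$ edges are lost in this way, so the final set $S$ is nonempty.
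\end{proof}

Fix this set $S$. For a nonzero fractional set $x$, let $x_S$ agree with $x$ on $S$ and vanish elsewhere, and define
\[
  \Phi(x)=\frac{|x_S|}{|x|^\gamma}.
\]
Since $|x_S|\le\min\{|x|,k\}$, we always have $\Phi(x)\le k^{1-\gamma}<N$. Lemma~\ref{lem:core} gives
\begin{equation}\label{eq:mindeg}
  x_S\tr A\one_S\ge\varphi L|x_S|.
\end{equation}
We show that both kinds of step can raise $\Phi$, beginning with backbone steps.

\begin{lemma}\label{lem:backbone}
If $x\in\mathcal X_i$ with $i<q$, $|x|\le K$ and $\Phi(x)\ge1$, then $\Phi(x')\ge\theta\,\Phi(x)$.
\end{lemma}
\begin{proof}
The degree bound gives
\[
  |x'|\le\frac1L\sum_u(Ax)_u=\frac1L\sum_vx_v\deg_F(v)\le\frac{2N}K|x|.
\]
Let $Y=\{u\in S:x'_u=1\}$. Since $x$ is sparse, $x_S\tr A\one_Y\le L(|x_S|+c(Y))$. For $u\in S\setminus Y$ we have $(Ax_S)_u\le(Ax)_u=Lc_ux'_u$. Adding these bounds and using~\eqref{eq:mindeg},
\[
  \varphi L|x_S|\le L|x_S|+Lc(Y)+L\sum_{u\in S\setminus Y}c_ux'_u=L|x_S|+L|x'_S|.
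\]
Hence $|x'_S|\ge(\varphi-1)|x_S|\ge\varphi|x_S|/2$. By~\eqref{eq:params},
\[
  \frac{\Phi(x')}{\Phi(x)}\ge\frac{\varphi/2}{(2N/K)^\gamma}\ge\frac\varphi{4f}\ge\theta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hair}
If $x\in\mathcal X_i$ with $i<q$, $|x|>K$ and $\Phi(x)\ge1$, then $\Phi(x^u)\ge\theta\,\Phi(x)$ for some $u$.
\end{lemma}
\begin{proof}
By~\eqref{eq:params} we have $|x_S|\ge|x|^\gamma\ge k/f$, and so $\varphi|x_S|\ge4k$. Let $Z=Z(Kx/|x|)$. Since $\one_Z$ is sparse,
\[
  \one_{Z\cap S}\tr Ax_S\le L\big(c(Z\cap S)+|x_S|\big)\le2Lk\le\varphi L|x_S|/2.
\]
Subtracting this from~\eqref{eq:mindeg} leaves $\sum_{u\in S\setminus Z}(Ax_S)_u\ge\varphi L|x_S|/2$. As $c(S\setminus Z)\le k$, some $u\in S\setminus Z$ satisfies
\[
  |x^u_S|=\frac{(Ax_S)_u}{Lc_u}\ge\frac\varphi{2k}|x_S|.
\]
Because $u\notin Z$, we also have $|x^u|=(Ax)_u/(Lc_u)\le2|x|/K$. By~\eqref{eq:params},
\[
  \frac{\Phi(x^u)}{\Phi(x)}\ge\frac\varphi{2k}\Big(\frac K2\Big)^\gamma\ge\frac\varphi{4f}\ge\theta.\qedhere
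\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smes}]
For $v\in S$, the vector $\one_{\{v\}}/c_v\in\mathcal X_0$ has potential $1$. By Lemmas~\ref{lem:backbone} and~\ref{lem:hair} and induction, some $x\in\mathcal X_q$ has $\Phi(x)\ge\theta^q=N$. This contradicts $\Phi<N$. Thus the algorithm finds a good set on every feasible instance.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conditional lower bounds}\label{sec:hard}

We first give a worst-case reduction from a covering problem to \LDS, and then apply it to two kinds of random input. Here ``with high probability'' means with probability $1-o(1)$ as $N\to\infty$. By repetition, we may assume that a randomized approximation algorithm meets its guarantee with high probability.

\subsection{Reduction of edge covering to \LDS}

\begin{definition}
Let $M$ be an integer with $\sqrt N\le M\le N$. An $N$-vertex graph $F$ is \emph{$M$-coverable} if there are vertex sets $S_1,\ldots,S_M$, each of size at most $2\sqrt N$, such that every vertex
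\begin{enumerate}
\item belongs to at most $2M/\sqrt N$ of the sets, and
\item is incident to at most $2M/\sqrt N$ edges that lie inside no $S_i$.
\end{enumerate}
A \emph{$\Lambda$-cover} of $F$ is a family of vertex sets of size at most $\Lambda$ such that every edge lies inside one of them. Its \emph{weight} is the sum of their sizes.
\end{definition}

\begin{lemma}\label{lem:gadget}
Suppose \LDS has a polynomial-time $O(\Delta^\rho)$-approximation, where $\rho\ge0$ is fixed. Then for some $\Lambda=O(N^{1/2+\rho})$ there is a polynomial-time algorithm $\mathcal B(F,M)$ with the following property. If $F$ is $M$-coverable and has maximum degree at most $M$, then with high probability $\mathcal B$ outputs a $\Lambda$-cover of weight at most $13M\Lambda$.
\end{lemma}
\begin{proof}
\emph{Construction.} Take a prime $P\in[N,2N]$, and let $b=\lfloor N/M\rfloor\ge N/(2M)$ and $r=\lceil\sqrt N\rceil$. The graph $G$ has a \emph{terminal} for each point of $\mathbb F_P^3$. By a \emph{line} we mean an affine line with direction $(1,t,t^2)$ for some $t\in\{1,\ldots,b\}$. There are $bP^2$ lines, each terminal is on $b$ of them, and two lines share at most one terminal. For each line, do the following.
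\begin{itemize}
\item Place a copy of $F$ on $N$ of its terminals.
\item Add $M$ new vertices, called \emph{centers}, each adjacent to these $N$ terminals.
\item Split these terminals into at most $r$ groups, and the centers into at most $2M/\sqrt N$ groups, all of size at most $r$. For each terminal group and each center group, add a new \emph{hub} adjacent to all members of both. This adds at most $4M$ hubs.
\end{itemize}
Terminals have degree at most $b(2M+2M/\sqrt N)$, centers at most $N+r$, and hubs at most $2r$. Hence $\Delta\le4N$.

\emph{A sparse spanner.} Take all edges at hubs. These also span every edge between a center and a terminal. On each line, join the $i$th center to the copy of $S_i$, and take the edges of the copy of $F$ that lie inside no $S_i$. The result is a $2$-spanner. Its terminals have degree at most $3b\cdot2M/\sqrt N\le6\sqrt N$, and its centers and hubs at most $4\sqrt N$. So for a suitable $\Lambda=O(N^{1/2+\rho})$, the approximation algorithm returns a $2$-spanner $H$ of maximum degree at most $\Lambda-1$.

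\emph{Extracting a cover.} Choose the line containing the fewest edges of $H$ between two terminals. It contains at most $P^3\Lambda/(2bP^2)\le2M\Lambda$ such edges. Output the following subsets of its copy of $F$. For each of its at most $5M$ centers and hubs, output the terminals adjacent to it in $H$. For each of its terminals that has an $H$-neighbor on the line, output that terminal together with all such neighbors. All these sets have size at most $\Lambda$, and their total size is at most $5M\Lambda+8M\Lambda$.

Let $\{u,v\}$ be an edge of this copy of $F$. If it belongs to $H$, it lies in the set output for $u$. Otherwise $u$ and $v$ have a common neighbor $w$ in $H$. If $w$ is a center or a hub, then it belongs to the only line through $u$ and $v$, and the edge lies in the set output for $w$. The same conclusion holds if $w$ is a terminal on that line. Finally, $w$ cannot be a terminal off the line. If it were, the sides of the triangle $uvw$ would have three distinct, linearly dependent directions of the form $(1,t,t^2)$, whereas a Vandermonde matrix is nonsingular.
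\end{proof}

Let $\mu=3\log N$. Say that a graph $J$ is \emph{thin on} a set $T$ if $e_J(T')\le\mu|T'|$ for all $T'\subseteq T$. This can be tested in polynomial time by supermodular maximization. The next lemma is proved in Appendix~\ref{app:random}.

\begin{lemma}\label{lem:thin}
With high probability, $G(N,p)$ is thin on every set of size at most $1/p$.
\end{lemma}

\subsection{Hardness from Planted Dense Subgraph}

We need the following case of the hypothesis that a random planted subgraph cannot be detected below the log-density threshold~\cite{BCCFV10,DMW23}.

\begin{hypothesis}[Planted Dense Subgraph]\label{hyp:pds}
Fix any $0<\delta<1/16$, and let $p=N^{-3/4}$ and $p_1=N^{-3/8-\delta}$. No randomized polynomial-time algorithm distinguishes the following two distributions with error probability $o(1)$.
\begin{enumerate}
\item The random graph $G(N,p)$.
\item Each vertex joins a hidden set independently with probability $N^{-1/2}$. Edges then appear independently, with probability $p_1$ inside the hidden set and $p$ elsewhere.
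\end{enumerate}
\end{hypothesis}

The log-density of a graph is the logarithm of its average degree, to the base of its number of vertices. Here it is about $1/4$ for the whole graph and $1/4-2\delta$ for the hidden subgraph. Dhawan, Mao and Wein~\cite{DMW23} proved that no polynomial of degree $N^{o(1)}$ separates these two distributions.

Call a \emph{piece} a pair $(S,J)$, where $S$ contains each vertex independently with probability $N^{-1/2}$, and the graph $J$ contains each pair inside $S$ independently with probability $(p_1-p)/(1-p)\in[p_1/2,p_1]$. The second distribution above is exactly the union of $G(N,p)$ with the graph of one independent piece. One piece covers only a tiny part of the graph, so we add more. The following estimate is also proved in Appendix~\ref{app:random}.

\begin{lemma}\label{lem:pieces}
Let $(S_i,J_i)$, for $1\le i\le M=\lceil N^{3/4}\rceil$, be independent pieces. With high probability, every set $T$ of size at most $N^{5/8}$ satisfies
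\[
  \sum_{i:\ J_i\text{ is thin on }T}e_{J_i}(T)\le3\mu^2|T|.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
Suppose there is an $O(\Delta^{1/8-2\delta})$-approximation, where without loss of generality $0<\delta<1/16$. Lemma~\ref{lem:gadget} then applies with $\Lambda=O(N^{5/8-2\delta})$, and $\Lambda\le N^{5/8}$ for large $N$. Let $M=\lceil N^{3/4}\rceil$. Given a sample $F$, form $F'$ by adding the edges of $M-1$ independent pieces, and run $\mathcal B(F',M)$. Answer ``planted'' if and only if $\mathcal B$ outputs a set of size at most $N^{5/8}$ on which the original graph $F$ is not thin.

If $F\sim G(N,p)$, the answer is correct with high probability by Lemma~\ref{lem:thin}.

Otherwise $F'$ is the union of a graph $R\sim G(N,p)$ and $M$ independent pieces, where $J_1\subseteq F$. By Chernoff and union bounds, all of the following hold with high probability:
\begin{itemize}
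\item every $S_i$ has size between $\sqrt N/2$ and $2\sqrt N$;
\item every vertex lies in at most $2M/\sqrt N$ of the sets $S_i$, and has degree at most $2N^{1/4}\le2M/\sqrt N$ in $R$;
\item every $J_i$ has $\Omega(N^{5/8-\delta})$ edges and maximum degree $O(N^{1/8})$.
\end{itemize}
Then $F'$ is $M$-coverable and has maximum degree $O(N^{3/8})\le M$. So with high probability $\mathcal B$ outputs a $\Lambda$-cover $\mathcal C$ of $F'$ of weight $O(MN^{5/8-2\delta})$.

Say that $i$ is \emph{missed} if $J_i$ is thin on every set output by $\mathcal B$. Each edge of each $J_i$ lies inside some set of $\mathcal C$. Summing Lemma~\ref{lem:pieces} over $\mathcal C$ therefore gives
\[
  \sum_{i\text{ missed}}|E(J_i)|=O(\mu^2MN^{5/8-2\delta}).
\]
Hence, with high probability, only $O(\mu^2MN^{-\delta})=o(M)$ indices are missed, and so the expected number of missed indices is $o(M)$. The pieces are independent and identically distributed, and $\mathcal B$ sees only $F'$, which is unchanged when they are permuted. Every index thus has the same probability of being missed, and this probability is $o(1)$. In particular, with high probability $J_1$ is not thin on some set of $\mathcal C$. Neither is $F$, so we answer ``planted''. This contradicts Hypothesis~\ref{hyp:pds}.
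\end{proof}

\subsection{A barrier at exponent $1/6$}

The Dense versus Random hypothesis of~\cite[Section~2.2]{CDK12} says that a random graph cannot be told apart from an adversarial graph containing \emph{one} subgraph of slightly smaller log-density. The next hypothesis asks for the same when such subgraphs essentially \emph{cover} the adversarial graph.

\begin{hypothesis}[Coverable versus Random]\label{hyp:cover}
Fix any $0<\delta<1/12$, and let $M=\lceil N^{2/3+\delta}\rceil$. No randomized polynomial-time algorithm accepts every $M$-coverable $N$-vertex graph with high probability and rejects $G(N,N^{-2/3})$ with high probability.
\end{hypothesis}

To see the analogy, note that $G(N,N^{-2/3})$ has log-density $1/3$ and $\Theta(N^{4/3})$ edges. If that many edges are shared equally among $M$ sets of size $\sqrt N$, each share has log-density only $1/3-2\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
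Suppose there is an $O(\Delta^{1/6-2\delta})$-approximation, where without loss of generality $0<\delta<1/12$. Lemma~\ref{lem:gadget} applies with $\Lambda=O(N^{2/3-2\delta})$. Accept $F$ if its maximum degree exceeds $M$, or if $\mathcal B(F,M)$ outputs a $\Lambda$-cover of weight at most $13M\Lambda$. Every $M$-coverable graph is accepted with high probability.

With high probability, $G(N,N^{-2/3})$ has maximum degree $O(N^{1/3})\le M$, has $\Omega(N^{4/3})$ edges, and is thin on all sets of size at most $\Lambda$, by Lemma~\ref{lem:thin}. A family of such sets with total size at most $13M\Lambda$ covers at most $13\mu M\Lambda=o(N^{4/3})$ edges. So the graph is rejected, contradicting Hypothesis~\ref{hyp:cover}.
\end{proof}

\section{Discussion and Future Directions}\label{sec:discussion}

Under Hypothesis~\ref{hyp:pds}, the best exponent for \LDS lies between $1/8$ and $1/6$. We expect $1/6$ to be the truth, but have proved this only under Hypothesis~\ref{hyp:cover}. The loss in Theorem~\ref{thm:hard}(a) has a clear source. The background edges of the planted instance must be bought one at a time, so the added pieces have to outnumber them by the desired gap. This makes the graph denser, and arbitrary vertex sets then cover more edges. Can the background instead be absorbed into the pieces?

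On the algorithmic side, it remains open whether ratio $\tO(\Delta^{1/6})$, with no $\eps$ in the exponent, can be reached in polynomial time. The reduction of Section~\ref{sec:reduction} may also be useful for other degree-bounded covering problems, since all it asks of the local algorithm is that it tolerate vertex weights.

\appendix

\section{Bounding densities in random graphs}\label{app:random}

Both proofs use~\eqref{eq:chernoff} together with the estimate
\begin{equation}\label{eq:union}
  \sum_{\emptyset\ne T\subseteq[N]}2^{-\mu|T|}\le\sum_{t\ge1}N^{t}N^{-3t}=o(1).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
A set $T$ of size at most $1/p$ induces at most $|T|/2$ edges in expectation. By~\eqref{eq:chernoff}, it induces $\mu|T|$ or more with probability at most $2^{-\mu|T|}$. Now apply~\eqref{eq:union}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
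Expose the sets $S_i$ first. For nonempty $T\subseteq[N]$ and $I\subseteq[M]$, the quantity $\iota(T,I)=\sum_{i\in I}|S_i\cap T|$ is binomial with mean $|T||I|/\sqrt N$. Since $M\le N$, it follows from~\eqref{eq:chernoff} and~\eqref{eq:union} that with high probability
\begin{equation}\label{eq:incidence}
  \iota(T,I)\le6|T||I|/\sqrt N+\mu(|T|+|I|)\qquad\text{for all }T,I.
\end{equation}
Also with high probability, every vertex lies in at most $2M/\sqrt N$ of the sets. Fix sets with both properties. For $T$ of size at most $N^{5/8}$, let $I_T=\{i:|S_i\cap T|>14N^{1/8}\}$.

\emph{Large intersections.} For large $N$ we have $6|T|/\sqrt N+\mu\le7N^{1/8}$, so~\eqref{eq:incidence} gives
\[
  \iota(T,I_T)\le7N^{1/8}|I_T|+\mu|T|\le\tfrac12\,\iota(T,I_T)+\mu|T|.
\]
Thus $\iota(T,I_T)\le2\mu|T|$. If $J_i$ is thin on $T$, then $e_{J_i}(T)=e_{J_i}(S_i\cap T)\le\mu|S_i\cap T|$. The thin pieces with $i\in I_T$ therefore contribute at most $2\mu^2|T|$.

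\emph{Small intersections.} Now expose the edges. For fixed $T$, the sum $\sum_{i\notin I_T}e_{J_i}(T)$ is binomial, with mean at most
\[
  p_1\sum_{i\notin I_T}|S_i\cap T|^2\le N^{-3/8-\delta}\cdot14N^{1/8}\cdot\frac{2M}{\sqrt N}\,|T|=O(N^{-\delta})\,|T|.
\]
By~\eqref{eq:chernoff} and~\eqref{eq:union}, with high probability this sum is at most $\mu|T|$ for all $T$ of size at most $N^{5/8}$ simultaneously. The two contributions total at most $3\mu^2|T|$.
\end{proof}

\end{document}
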